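\documentclass[12pt]{article}
\title{Multicolour Poisson Matching by Exchange between Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[left=33mm,right=33mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\bf\boldmath}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\flux}{flux}

\begin{document}
\maketitle

\begin{abstract}
  Suppose that Poisson points of several colours in $\R^d$ are to be grouped
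  into families of prescribed types in a translation-invariant way.  Amir,
  Angel and Holroyd determined when this is possible, and found the best tail
  for the diameter of a typical family.  We give a short, self-contained
  proof of their theorem.  All the exponential upper bounds come from one
  construction, in which neighbouring dyadic cubes exchange points according
  to an integer flow.  This replaces both the Markov chain and space-filling
  curve of the original proof and its reliance on Talagrand's matching
  theorem.  The power law lower bounds come from a Taylor expansion of one
  linear statistic.
\end{abstract}

\renewcommand{\thefootnote}{}
\footnotetext{{\bf\hspace{-6mm}Key words:} Poisson process, invariant
matching, invariant partition, integer flow.}
\footnotetext{{\bf\hspace{-6mm}AMS Mathematics Subject Classifications:}
60D05; 60G55; 05C70}

\section{Introduction}

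Holroyd, Pemantle, Peres and Schramm \cite{HPPS} asked how close partners can
be kept when Poisson points in $\R^d$ are paired off in a
translation-invariant way.  With one colour, the distance from a typical
point to its partner can have tail $e^{-cr^d}$ in every dimension.  If red
points must be paired with blue ones, this remains possible for $d\ge3$, but
for $d\le2$ the best power law is $r^{-d/2}$.  Amir, Angel and Holroyd
\cite{AAH} showed that no other behaviour arises, whatever the number of
colours and the list of permitted groupings.  In this article we prove their
theorem from scratch, including the one-colour and two-colour cases.

Let $\Pi_1,\dots,\Pi_q$ be independent Poisson processes on $\R^d$ with
intensities $\lambda_1,\dots,\lambda_q\in(0,\infty)$, and put
$\lambda=(\lambda_1,\dots,\lambda_q)$ and $\Lambda=\sum_i\lambda_i$.  The
points of $\Pi_i$ have {\df colour} $i$.  The {\df type} of a finite set of
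points is the vector in $\N^q=\{0,1,\dots\}^q$ that counts its points of each
colour.  Given $V\subset\N^q$, a {\df $V$-matching scheme} is a random
partition $\M$ of all the points into finite sets, called {\df families},
whose types belong to $V$.  It may use additional randomness.  It is
{\df translation-invariant} if translations of $\R^d$ preserve the joint law
of $(\M,\Pi_1,\dots,\Pi_q)$.  Writing $\M(x)$ for the family of a point $x$,
we define the law of the {\df typical diameter} $X$ by
\[
  \P^*(X>r)=\Lambda^{-1}\,
  \E\#\big\{\text{points }x\in[0,1)^d:\diam\M(x)>r\big\}.
\]
Let $\cone(V)\subset\R^q$ consist of the non-negative linear combinations of
elements of $V$.

\begin{thm}[{\cite[Theorem 1]{AAH}}]\label{T:main}
  Let $V\subset\N^q$ be a finite set that omits at least one unit vector.
  \begin{enumerate}[label={\textup{(\roman*)}}]
  \item If $\lambda\notin\cone(V)$, there is no translation-invariant
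    $V$-matching scheme.
  \item If $\lambda\in\partial\cone(V)$ and $d\le2$, then some
    translation-invariant $V$-matching scheme has $\P^*(X>r)\le Cr^{-d/2}$
    for all $r>0$, and every one has $\E^*X^{d/2}=\infty$.
  \item If $\lambda\in\cone(V)^\circ$, or if $\lambda\in\partial\cone(V)$ and
    $d\ge3$, then some translation-invariant $V$-matching scheme has
    $\P^*(X>r)\le Ce^{-cr^d}$ for all $r>0$, and every one has
    $\P^*(X>r)\ge ce^{-Cr^d}$ for all $r>0$.  For any given $r_0>0$, the
    factors in front of the exponentials may be omitted on the range
    $r\ge r_0$.
  \end{enumerate}
  The constants $c,C\in(0,\infty)$ depend on $d$, $\lambda$ and $V$ (and on
  $r_0$ in the last assertion).
\end{thm}

In \cite{AAH} the bounds in (iii) are printed without prefactors for all $r$.
That form cannot hold in general as $r\to0$.  For $V=\{(3)\}$ every scheme
has $\P^*(X\le r)=O(r^{2d})$, while for $V=\{(1,0),(1,1)\}$ and
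$\lambda=(2,1)$ every scheme has $\P^*(X>0)=2/3$.  Apart from this
correction the statement is unchanged.  Following \cite{AAH}, we call
$\lambda$ {\df unsatisfiable}, {\df critical} or {\df underconstrained}
according as it lies outside the cone, on its boundary or in its interior.

\paragraph{Earlier proofs.}
The underconstrained case is treated in \cite{AAH} by running a positive
recurrent Markov chain along $\R$ and carrying the result to $\R^d$ on a
random Hilbert curve.  The critical upper bounds are reduced to the
two-colour theorem of \cite{HPPS}.  For $d\ge3$ that theorem is obtained by a
limiting argument from Talagrand's transportation theorem \cite{Tal}.
Another proof of the two-colour bound for $d\ge3$, due to Tim\'ar
\cite{Timar}, combines the allocation of \cite{MT} with a theorem on
matchings in hyperfinite graphings, and has the further merit of using no
additional randomness.  The planar lower bound is proved in \cite{HPPS,AAH}
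by passing to ergodic components and studying the edges that cross line
segments.

\paragraph{The present proof.}
We cut space into dyadic cubes of random sizes.  Each cube hands a few points
to its neighbours, after which it can divide what it holds into families.
The numbers handed over are read from an integer flow on $\Z^d$.  In the
underconstrained case the flow has only to correct residues modulo an
integer, and it runs along parallel lines.  In the critical case with $d\ge3$
it is a rounded sum over dyadic scales.  Both flows are given by formulas.
No matching theorem or compactness argument is needed.  Beyond elementary
facts about Poisson processes and convex sets, we quote only the Chernoff
bound and the mean ergodic theorem.

Several of the ideas are borrowed.  Building a real flow from dyadic
averages, rounding it, and using it to move points between large tiles is
the plan of Marks and Unger's Borel circle squaring \cite{MU}, which builds
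on work of Laczkovich.  Their flow is bounded, and their rounding, which must
be Borel, is harder than our Lemma~\ref{L:round}.  Elboim, Spinka and Yakir
\cite{ESY} obtain optimal tails for perturbed lattices from random dyadic
cubes that are crossed by few points, via Hall's theorem.  This is the
closest relative of Lemma~\ref{L:exchange}.  Our rule for when to stop
subdividing a cube resembles one in \cite{HMO}.  The random dyadic cubes, and
the two-colour versions of Proposition~\ref{P:greedy} and of the lower bound
for $d=1$, are from \cite{HPPS}.  Charges on colours are from \cite{AAH}.
Expansions in the displacement of points are familiar in the study of
hyperuniformity; see \cite{LK}.

\subsection{Further notation}

The constants $c,C$ may change from line to line.  We may assume
$0\notin V$.  A vector is {\df matchable} if it is a sum of elements of $V$
(repetitions and the empty sum being allowed).  We write $\|\cdot\|$ for the
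maximum norm on $\R^q$.

We identify a site $z\in\Z^d$ with the box $z+[0,1)^d$, and let
$N(z)\in\N^q$ be the type of the set of points in that box.  For a function
$u$ on $\Z^d$ and a finite set $Q$ of $|Q|$ sites, put
$u(Q)=\sum_{z\in Q}u(z)$.  If the vectors $\xi(z)$ are i.i.d., with mean zero
and a finite exponential moment, the Chernoff bound states that
\begin{equation}\label{E:chernoff}
  \P\big(\|\xi(Q)\|>t|Q|\big)\le Ce^{-ct^2|Q|},\qquad 0<t\le1.
\end{equation}
This applies in particular to $\xi=N-\lambda$.

We call a random object {\df stationary} if its joint law with everything
constructed before it is invariant under $\Z^d$.  It suffices to construct
stationary schemes.  Indeed, shifting such a scheme and its points by an
independent uniform element of $[0,1)^d$ makes it translation-invariant, and
changes neither the law of the points nor the expectation that defines
$\P^*(X>r)$.  Whenever a construction leaves finitely many options, we choose
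among them uniformly and independently, which preserves stationarity.

Let $\tau_0,\tau_1,\dots$ be uniform on $\{0,1\}^d$, independent of each
other and of the points.  A {\df cube} of level $k\ge0$ is a set of sites
\[
  \{0,\dots,2^k-1\}^d+\sum_{n<k}2^n\tau_n+2^kz,\qquad z\in\Z^d.
\]
Its side is $2^k$.  The system of cubes is stationary.  Each cube $Q$ is one
of the $2^d$ children of a parent cube $Q^+$.  Probability estimates about a
particular cube are always conditional on $(\tau_n)$.

Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, and
$\nabla_ju(z)=u(z)-u(z-e_j)$.  We will twice use the fact that
\begin{equation}\label{E:floor}
  \nabla_1\lfloor u\rfloor=\nabla_1u
  \qquad\text{if $\nabla_1u$ is integer-valued.}
\end{equation}
A {\df flow} is a tuple $f=(f_1,\dots,f_d)$ of functions on $\Z^d$, where
$f_j(z)$ is the amount sent along the edge from $z$ to $z+e_j$.  Its
divergence is $\dv f=\sum_j\nabla_jf_j$, so $(\dv f)(Q)$ is the net amount
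leaving $Q$.  For a flow with values in $\R^q$ and a cube $Q$ of side $\ell$,
let $\flux_f(Q)$ be the sum of $\|f(e)\|$ over the $2d\ell^{d-1}$ edges $e$
with exactly one end in $Q$.

\paragraph{Structure of the paper.}
Sections \ref{S:unsat}, \ref{S:under} and \ref{S:crit} deal in turn with
unsatisfiable, underconstrained and critical intensities.
Section~\ref{S:infinite} notes that the proof also covers infinite $V$, and
Section~\ref{S:open} recalls a question that it leaves open.

\section{The unsatisfiable case}\label{S:unsat}

We count points one family at a time.  The {\df root} $o(F)$ of a family $F$
is its lexicographically first point, and its {\df shape} is the coloured set
$F-o(F)$.

\begin{lemma}\label{L:count}
  For any translation-invariant scheme $\M$ there is a finite measure $\nu$
  on shapes such that, for all measurable $H\ge0$ and $u\ge0$,
  \begin{gather}
    \E\sum_{F\in\M}H(F)=\iint H(x+S)\,dx\,\nu(dS),\label{E:campbell}\\
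    \lambda=\int\type(S)\,\nu(dS),\qquad
    \Lambda\,\E^*u(X)=\int\#S\;u(\diam S)\,\nu(dS).\label{E:count}
  \end{gather}
\end{lemma}

\begin{proof}
  The mean measure of the point process of pairs $(o(F),F-o(F))$ is
  translation-invariant in the first coordinate, and the roots have intensity
  at most $\Lambda$.  So it has the form $dx\,\nu(dS)$ with $\nu$ finite,
  which is \eqref{E:campbell}.  For \eqref{E:count}, take $H(F)$ to be a
  coordinate of $\type(F\cap[0,1)^d)$, and then
  $\#(F\cap[0,1)^d)\,u(\diam F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
  If a scheme exists, then
  $\lambda=\sum_{v\in V}\nu\{S:\type(S)=v\}\,v$ by \eqref{E:count}, so
  $\lambda\in\cone(V)$.
\end{proof}

\section{The underconstrained case}\label{S:under}

We begin with the construction that gives every exponential upper bound.

\begin{lemma}[Exchange]\label{L:exchange}
  Let $f$ be a stationary flow with values in $\Z^q$.  Call a cube $Q$
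  {\df good} if
  \[
    N(Q)-(\dv f)(Q)\text{ is matchable}\qquad\text{and}\qquad
    \flux_f(Q)\le\min_iN_i(Q).
  \]
  Suppose that each cube $Q$ is good with probability at least
  $1-Ce^{-c|Q|}$.  Then some translation-invariant $V$-matching scheme has
  $\P^*(X>r)\le Ce^{-cr^d}$ for all $r>0$.
\end{lemma}

\begin{proof}
  Call a cube {\df terminal} if it is a single site or has a child that is
  not good.  A cube $Q$ is terminal with probability at most $Ce^{-c|Q|}$,
  so by Borel--Cantelli each site lies in only finitely many terminal cubes.
  Hence the maximal terminal cubes partition $\Z^d$.  We call them
  {\df cells}.  Every cell is good, since its parent is not terminal.

  For each edge $e$ between two different cells and each colour $i$, move
  $|f(e)_i|$ points of colour $i$ from one cell to the other, in the
  direction given by the sign of $f(e)_i$.  By the bound on the flux, every
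  cell can meet all these demands with distinct points from its original
  stock.  Afterwards a cell $Q$ holds a set of type $N(Q)-(\dv f)(Q)$, which
  it splits into families.  This defines a stationary scheme.

  A family $F$ formed by a cell $Q$ takes its points from $Q$ and from cells
  adjacent to $Q$.  Among $Q$ and the cells that contribute to $F$, let the
  largest have side $\ell$.  These cells all lie in a box of side $3\ell$.
  Consider the event $E_r$ that some family of diameter greater than $r$
  meets $[0,1)^d$.  On $E_r$, therefore, there is a terminal cube of some
  side $\ell>r/(3\sqrt d)$ within distance $C\ell$ of the origin.  For each
  $\ell$ there are at most $C$ such cubes to consider, so
  \[
    \P(E_r)\le\sum_{k\ge0:\;2^k>r/(3\sqrt d)}Ce^{-c2^{kd}}\le Ce^{-cr^d}.
  \]
  By Cauchy--Schwarz,
  $\Lambda\,\P^*(X>r)\le\E\big[1_{E_r}\sum_iN_i(0)\big]\le C\,\P(E_r)^{1/2}$.
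\end{proof}

A stationary function need not have a stationary primitive, but modulo a
constant it always does.

\begin{lemma}\label{L:line}
  For any stationary $u:\Z^d\to\R$ and any $m>0$ there is a stationary
  $h:\Z^d\to[0,m)$ with $\nabla_1h\equiv u\pmod m$.
\end{lemma}

\begin{proof}
  Give $h$ fresh independent uniform values on the hyperplane $\{z_1=0\}$.
  The congruence then determines $h$ everywhere.  Conditionally on all
  earlier objects, the values of $h$ on any hyperplane $\{z_1=n\}$ are again
  independent and uniform.  So the law of the result does not depend on where
  we started.
\end{proof}

\begin{prop}\label{P:under}
  If $\lambda\in\cone(V)^\circ$, then some translation-invariant $V$-matching
  scheme has $\P^*(X>r)\le Ce^{-cr^d}$ for all $r>0$.
\end{prop}

\begin{proof}
  Let $m$ be the product of the absolute values of the non-zero minors of the
  matrix whose rows are the elements of $V$.  By Carath\'eodory's theorem,
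  any $n\in\cone(V)\cap\Z^q$ is a non-negative combination of linearly
  independent elements of $V$.  By Cramer's rule the coefficients lie in
  $m^{-1}\Z$.  Thus every vector in $\cone(V)\cap m\Z^q$ is matchable.

  Applying Lemma~\ref{L:line} to each colour, take $h$ with
  $\nabla_1h\equiv N\pmod m$, and set $f=(\lfloor h\rfloor,0,\dots,0)$.  By
  \eqref{E:floor}, $N-\dv f$ has values in $m\Z^q$.  A cube $Q$ of side
  $\ell$ has $\flux_f(Q)\le2m\ell^{d-1}$.

  Choose $\eps>0$ so that $\cone(V)$ contains every vector within
  $\|\cdot\|$-distance $2\eps$ of $\lambda$.  In particular
  $\lambda_i\ge2\eps$ for all $i$.  Suppose that $\ell\ge2m/\eps$ and
  $\|N(Q)-\lambda|Q|\|\le\eps|Q|$.  Then
  $\flux_f(Q)\le\eps|Q|\le\min_iN_i(Q)$.  Also $N(Q)-(\dv f)(Q)$ is within
  $2\eps|Q|$ of $\lambda|Q|$, so it lies in $\cone(V)\cap m\Z^q$.  Hence $Q$
  is good.  By \eqref{E:chernoff}, with $C$ increased to cover the smaller
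  cubes, Lemma~\ref{L:exchange} applies.
\end{proof}

The remaining assertions of (iii) are routine, and do not depend on the
position of $\lambda$ in the cone.

\begin{lemma}\label{L:routine}
  Every translation-invariant scheme has $\P^*(X>r)\ge ce^{-Cr^d}$ for all
  $r>0$.  If some scheme has $\P^*(X>r)\le Ce^{-cr^d}$ for all $r>0$, then the
  last assertion of Theorem~\ref{T:main}(iii) holds.
\end{lemma}

\begin{proof}
  Some colour $i$ cannot form a family by itself.  A point of that colour
  with no other point within distance $r$ has a family of diameter greater
  than $r$.  Such points have intensity $\lambda_ie^{-\Lambda\omega r^d}$,
  where $\omega$ is the volume of the unit ball.  This gives the lower bound,
  whose prefactor can be absorbed into the exponent for $r\ge r_0$.

  The prefactor in the upper bound can be absorbed too, provided
  $\P^*(X\le r_0)>0$.  To arrange this, fix a type $v$ that the scheme uses
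  with positive probability.  A large box contains a family $G$ of type $v$
  with probability bounded away from $0$, and it contains a set $T$ of type
  $v$ and diameter at most $r_0$ with probability close to $1$.  So for some
  fixed size it contains both with positive probability.  Tile $\R^d$ by a
  uniformly shifted grid of such boxes.  In each box that contains both,
  permute the points, preserving colours, so as to take $G$ to $T$.  The
  images of the families form a scheme with $\P^*(X\le r_0)>0$.  Points stay
  in their boxes, so diameters grow by at most a constant and the tail bound
  persists.
\end{proof}

\section{The critical case}\label{S:crit}

\subsection{Upper bounds}

In this subsection we need only that $\lambda=\sum_{v\in V}a_vv$ for some
$a_v\ge0$.  For $d\le2$ it is enough to form families greedily in larger and
larger cubes.

\begin{prop}\label{P:greedy}
  If $\lambda\in\cone(V)$, then some translation-invariant $V$-matching
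  scheme has $\P^*(X>r)\le Cr^{-d/2}$ for all $r>0$.
\end{prop}

\begin{proof}
  For a cube $Q$, put $t(Q)=\min_iN_i(Q)/\lambda_i$ and
  $n_v(Q)=\lfloor a_vt(Q)\rfloor$.  Then $n_v(Q)$ is at least the sum of its
  values on the children of $Q$, and
  $\sum_vn_v(Q)v\le t(Q)\lambda\le N(Q)$ in each coordinate.  So at stage
  $k=0,1,\dots$ we can add families inside each cube $Q$ of level $k$,
  keeping the old ones, until $Q$ contains exactly $n_v(Q)$ families of each
  type $v$.

  The points left over in $Q$ have type at most $N(Q)-t(Q)\lambda+\sum_vv$.
  Since
  \[
    |Q|-\E t(Q)\le\sum_i\lambda_i^{-1}\,\E\big|N_i(Q)-\lambda_i|Q|\big|
    \le C|Q|^{1/2},
  \]
  their expected number is at most $C|Q|^{1/2}$.  The origin is uniformly
  placed in its cube of level $k$.  Hence the expected number of points in
  $[0,1)^d$ that are unmatched after stage $k$ is at most $C2^{-kd/2}$.  It
  follows that every point is eventually matched.  The tail bound follows
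  too, because families formed by stage $k$ have diameter at most
  $2^k\sqrt d$.
\end{proof}

For $d\ge3$ we will apply Lemma~\ref{L:exchange}.  A suitable real flow is
easy to write down, and Lemma~\ref{L:line} lets us round it.

\begin{lemma}[Rounding]\label{L:round}
  Let $\phi$ be a stationary real flow whose divergence is integer-valued.
  Then there is a stationary integer flow $f$ with $\dv f=\dv\phi$ and
  $|f-\phi|\le d$ on every edge.
\end{lemma}

\begin{proof}
  For $2\le j\le d$, Lemma~\ref{L:line} gives $h_j$ with values in $[0,1)$
  and $\nabla_1h_j\equiv\phi_j\pmod1$.  Put
  \[
    f_j=\phi_j-\nabla_1h_j\quad(j\ge2),\qquad
    u=\phi_1+\sum_{j\ge2}\nabla_jh_j,\qquad f_1=\lfloor u\rfloor.
  \]
  Then $f$ is integer-valued and $|f-\phi|\le d$.  The operators $\nabla_j$
  commute, so $\nabla_1u+\sum_{j\ge2}\nabla_jf_j=\dv\phi$.  In particular
  $\nabla_1u$ is integer-valued, and \eqref{E:floor} gives $\dv f=\dv\phi$.
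\end{proof}

\begin{prop}\label{P:high}
  If $\lambda\in\cone(V)$ and $d\ge3$, then some translation-invariant
  $V$-matching scheme has $\P^*(X>r)\le Ce^{-cr^d}$ for all $r>0$.
\end{prop}

\begin{proof}
  Let $P_v(z)$, for $v\in V$ and $z\in\Z^d$, be Poisson variables of mean
  $a_v$, independent of each other and of everything else.  Put
  $M(z)=\sum_vP_v(z)v$ and $\xi=N-M$.  Then $M(Q)$ is always matchable, and
  $\xi$ satisfies \eqref{E:chernoff}.  We seek an integer flow with
  divergence $\xi$ and small flux.

  For a cube $R$ of side $s$, choose independent uniform sites $x\in R$ and
  $y\in R^+$, and walk from $x$ to $y$ by correcting the coordinates
  $1,\dots,d$ in turn.  Let $\psi_R$ be the expectation of the unit flow
  along this path.  It vanishes on edges not contained in $R^+$.  For the
  path to use a given edge in direction $j$, the $d-1$ coordinates
  $y_1,\dots,y_{j-1},x_{j+1},\dots,x_d$ must take prescribed values.  Thus
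  \[
    |\psi_R|\le s^{1-d},\qquad
    \dv\psi_R=\frac{1_R}{|R|}-\frac{1_{R^+}}{|R^+|}.
  \]
  Our real flow is the sum over all cubes
  \begin{equation}\label{E:flow}
    \phi=\sum_R\xi(R)\,\psi_R.
  \end{equation}

  To bound it, fix $\eps\in(0,1]$ and a cube $Q$ of side $\ell$.  For
  $n\ge0$, let $\cR_n$ be the set of the $2^d$ cubes of side $2^n\ell$ whose
  parent contains $Q$.  Let $A_Q$ be the event that
  \[
    \|\xi(R)\|\le\eps\,2^{-5n/4}|R|
    \qquad\text{for all $n\ge0$ and $R\in\cR_n$.}
  \]
  By \eqref{E:chernoff}, and because $d>5/2$,
  \begin{equation}\label{E:A}
    \P(A_Q^{\mathrm c})\le
    \sum_{n\ge0}C\exp\big(-c\,\eps^2\,2^{(d-5/2)n}|Q|\big)\le Ce^{-c|Q|},
  \end{equation}
  where the last constants depend on $\eps$.  On $A_Q$, every edge $e$
  satisfies
  \begin{equation}\label{E:edge}
    \sum_{n\ge0}\sum_{R\in\cR_n}\|\xi(R)\|\,|\psi_R(e)|
    \le2^d\sum_{n\ge0}\eps\,2^{-5n/4}\,2^n\ell\le2^{d+3}\eps\ell.
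  \end{equation}

  By \eqref{E:A}, almost surely each site $z$ lies in some cube $Q$ for which
  $A_Q$ occurs.  All but finitely many of the cubes $R$ with $z\in R^+$ then
  belong to $\bigcup_n\cR_n$, so \eqref{E:flow} converges absolutely on the
  edges at $z$.  The divergence at $z$ of the terms of level less than $k$
  telescopes to $\xi(z)-\xi(Q_k)/|Q_k|$, where $Q_k$ is the cube of level $k$
  containing $z$.  On $A_Q$ this tends to $\xi(z)$.  So $\phi$ is a
  stationary flow with $\dv\phi=\xi$.  Applying Lemma~\ref{L:round} to each
  colour, we obtain an integer flow $f$ with $N-\dv f=M$ and
  $\|f-\phi\|\le d$.

  Now let $Q$ be any cube, of side $\ell$, and let $e$ have exactly one end
  in $Q$.  If $\psi_R(e)\ne0$, then $R^+$ contains both ends of $e$ and hence
  strictly contains $Q$.  So $R\in\cR_n$ for some $n\ge0$.  Therefore, by
  \eqref{E:edge}, on $A_Q$ we have
  \[
    \flux_f(Q)\le2d\ell^{d-1}\big(2^{d+3}\eps\ell+d\big).
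  \]
  Put $b=\frac12\min_i\lambda_i$, and take $\eps$ so small that the right
  side is at most $b|Q|$ for all large $\ell$.  Then a large cube $Q$ is good
  if $A_Q$ occurs and $\min_iN_i(Q)\ge b|Q|$.  By \eqref{E:A} and
  \eqref{E:chernoff}, Lemma~\ref{L:exchange} applies.
\end{proof}

\subsection{Lower bound}

We use the mean ergodic theorem in the following form
\cite[Corollary 10.19]{kall}.  If $J$ is a translation-invariant random
measure on $\R^d$ of finite intensity, then $L^{-d}J([0,L)^d)$ converges in
$L^1$, as $L\to\infty$, to a translation-invariant random variable $\bar J$.
Ergodicity is not required.  It follows that
\begin{equation}\label{E:ergodic}
  L^{-d}\int h(x/L)\,J(dx)\xrightarrow{\;L^1\;}\bar J\int h(x)\,dx
\end{equation}
for every continuous $h$ of compact support.  Indeed, by invariance
\eqref{E:ergodic} holds when $h$ is the indicator of any translate of
$[0,a)^d$.  Linear combinations of these indicators are dense in $L^1(\R^d)$,
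and the left side has $L^1$ norm at most $C\|h\|_1$.  By taking positive and
negative parts, \eqref{E:ergodic} extends to signed measures whose total
variation has finite intensity.

\begin{prop}\label{P:lower}
  If $\lambda\in\partial\cone(V)$ and $d\le2$, then every
  translation-invariant $V$-matching scheme has $\E^*X^{d/2}=\infty$.
\end{prop}

\begin{proof}
  A supporting hyperplane of the cone at $\lambda$ gives a non-zero
  $\eta\in\R^q$ with $\eta\cdot\lambda=0$ and $\eta\cdot v\le0$ for all
  $v\in V$.  Give each point $y$ of colour $i$ the {\df charge}
  $\eta(y)=\eta_i$.  By \eqref{E:count},
  $\int\eta\cdot\type(S)\,\nu(dS)=0$, and the integrand is non-positive.  So
  almost surely every family has total charge $0$.

  Fix a smooth, compactly supported $g\not\equiv0$, put $g_L(x)=g(x/L)$, and
  consider
  \[
    W_L:=\sum_{\text{points }y}\eta(y)g_L(y)
    =\sum_{F\in\M}\sum_{y\in F}\eta(y)\big[g_L(y)-g_L(o(F))\big].
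  \]
  The first expression does not involve $\M$.  Since $\eta\cdot\lambda=0$, it
  gives
  \[
    \log\E e^{\mathrm i\theta L^{-d/2}W_L}
    =L^d\sum_j\lambda_j\int\big(e^{\mathrm i\theta L^{-d/2}\eta_jg}-1\big)
    \;\longrightarrow\;-\frac{\theta^2}2\sum_j\lambda_j\eta_j^2\int g^2
  \]
  as $L\to\infty$.  Thus $L^{-d/2}W_L$ has a non-degenerate normal limit.
  Supposing that $\E^*X^{d/2}<\infty$, we show from the second expression
  that $L^{-d/2}W_L\to0$ in $L^1$, a contradiction.

  If $d=1$, then $\|g_L(\cdot+s)-g_L\|_1\le C\min(|s|,L)$.  By
  Lemma~\ref{L:count},
  \[
    L^{-1/2}\,\E|W_L|\le C\,\E^*\big[L^{-1/2}\min(X,L)\big].
  \]
  This tends to $0$ by dominated convergence, with dominating variable
  $X^{1/2}$.

  If $d=2$, we subtract the linear term.  Put
  \[
    J=\sum_{F\in\M}\Big[\sum_{y\in F}\eta(y)\big(y-o(F)\big)\Big]
    \delta_{o(F)},\qquad D_L=\int\nabla g_L(x)\cdot J(dx).
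  \]
  Taylor's theorem and scaling give
  $\|g_L(\cdot+s)-g_L-s\cdot\nabla g_L\|_1\le C\min(|s|^2,L|s|)$.  By
  Lemma~\ref{L:count} and dominated convergence,
  \[
    L^{-1}\,\E|W_L-D_L|\le C\,\E^*\min(X^2/L,X)\longrightarrow0.
  \]
  The same lemma shows that the total variation of $J$ has intensity at most
  $C\,\E^*X<\infty$.  Applying \eqref{E:ergodic} to both coordinates of $J$,
  we conclude that
  \[
    L^{-1}D_L=L^{-2}\int(\nabla g)(x/L)\cdot J(dx)
    \xrightarrow{\;L^1\;}\bar J\cdot\int\nabla g=0.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(ii) and (iii)]
  The cone is closed, so it contains its boundary.  Clause (ii) is given by
  Propositions \ref{P:greedy} and \ref{P:lower}.  Clause (iii) is given by
  Propositions \ref{P:under} and \ref{P:high} together with
  Lemma~\ref{L:routine}.
\end{proof}

\section{Infinitely many types}\label{S:infinite}

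If $V$ is infinite then $\cone(V)$ need not be closed.  By
\cite[Theorem 3]{AAH}, Theorem~\ref{T:main} remains true provided the
critical case is taken to be $\lambda\in\cone(V)\cap\partial\cone(V)$.  Our
proof gives this as well.

The mean of an integrable random vector with values in a convex subset of
$\R^q$ belongs to that subset, whether or not it is closed.  So
\eqref{E:count} still implies (i).  If $\lambda\in\cone(V)$, then $\lambda$
lies in the cone of a finite subset of $V$.  If $\lambda$ is an interior
point, it is interior to the cone of a finite subset, as one sees by
surrounding it with a simplex in $\cone(V)$.  The constructions apply to that
subset.  The proofs of the lower bounds do not use the finiteness of $V$.

\section{Open questions}\label{S:open}

\paragraph{Factor matchings.}
Our schemes use additional randomness, notably in the placement of the cubes
and in Lemma~\ref{L:line}.  They say nothing about schemes that are
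deterministic functions of the points, which for $d=1$ are the subject of
\cite[Theorem 2]{AAH}.  It is asked in \cite{AAH} whether such schemes attain
the tails of Theorem~\ref{T:main} when $d\ge2$.  For red--blue pairs and
$d\ge3$ they do \cite{Timar}.  Can Lemma~\ref{L:exchange} be adapted to give
this for every $V$?

\end{document}
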